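\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{referthmA}{Theorem A}
\newtheorem*{referthmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ichi}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The critical order for bilinear wave operators]
{The critical order for bilinear wave operators}
\author{Claude}
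\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders $m$ for which all the bilinear Fourier multipliers
$e^{i(|\xi|+|\eta|)}\sigma(\xi,\eta)$, $\sigma\in S^m_{1,0}(\R^{2n})$,
are bounded from $H^p\times H^q$ to $L^r$.
The result covers all $n\ge2$ and $0<p,q\le\infty$, includes the endpoint,
and improves a theorem of Kato, Miyachi, and Tomita when $n\ge3$.
We also show that their order is the best one valid for all homogeneous phases.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At a fixed time, solutions of the wave equation $\partial_t^2u=\triangle u$
are expressed through the half-wave operator $e^{i|D|}$.
Products of two solutions therefore lead to bilinear multipliers containing
the factor $e^{i(|\xi|+|\eta|)}$.
In this paper we find exactly how much decay such a multiplier needs
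in order to be bounded between Hardy and Lebesgue spaces.

Let us fix the terminology.
We denote the Hardy space by $H^p$, with $H^p=L^p$ for $1<p\le\infty$.
We write $\theta\in\calM(X\to Y)$ if the operator
$\theta(D)f=(\theta\widehat f\,)^\vee$ satisfies
$\|\theta(D)f\|_Y\lesssim\|f\|_X$ for $f\in\calS\cap X$.
The linear problem is settled by the following theorem,
in which $\varphi$ is the cutoff function of Notation \ref{notation}.

\begin{referthmA}[Miyachi \cite{M}; see also Peral \cite{P}]
Let $n\ge2$ and $0<p<\infty$. Then
$e^{i|\xi|}(1-\varphi(\xi))|\xi|^m\in\calM(H^p\to H^p)$
if and only if $m\le-(n-1)|1/p-1/2|$.
\end{referthmA}

Seeger, Sogge, and Stein \cite{SSS} extended the `if' part, for $p\ge1$,
to Fourier integral operators.

In the bilinear case, we write $\sigma\in\calM(X\times Y\to Z)$ if
\[
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}
\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta
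\]
satisfies $\|T_\sigma(f,g)\|_Z\lesssim\|f\|_X\|g\|_Y$
for $f\in\calS\cap X$ and $g\in\calS\cap Y$.

\begin{defn}
The class $\calP$ consists of the real-valued smooth functions on
$\R^n\setminus\{0\}$ that are positively homogeneous of degree one.
The class $S^m_{1,0}(\R^d)$ consists of the smooth functions with
$|\partial^\alpha\sigma(\zeta)|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$ for all $\alpha$.
Replacing $\R^d$ by $\R^d\setminus\{0\}$ and $1+|\zeta|$ by $|\zeta|$,
we obtain the class $\dot S^m_{1,0}(\R^d)$.
\end{defn}

Throughout the paper, $n\ge2$ and
\[
\frac1r=\frac1p+\frac1q,\qquad
a=\Big|\frac1p-\frac12\Big|,\qquad b=\Big|\frac1q-\frac12\Big|.
\]
For $\phi_1,\phi_2\in\calP$ we study the assertion
\begin{equation}\label{assertion}
e^{i(\phi_1(\xi)+\phi_2(\eta))}\sigma(\xi,\eta)\in\calM(H^p\times H^q\to L^r)
\quad\text{for all}\;\;\sigma\in S^m_{1,0}(\R^{2n}),
\end{equation}
where $L^r$ is read as $BMO$ if $r=\infty$.

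Operators of this kind were considered by Grafakos and Peloso \cite{GP}.
Rodr\'iguez-L\'opez, Rule, and Staubach \cite{RRS1} obtained local estimates for
bilinear Fourier integral operators of order $-(n-1)(a+b)$;
for global and multilinear versions, see \cite{RRS2, BRRS}.
The best result on \eqref{assertion} that we know of is the following.

\begin{referthmB}[{Kato--Miyachi--Tomita \cite[Theorems 1.4, 1.5, and 5.1]{KMT}}]
For $1\le p,q\le\infty$, set
\[
m_1(p,q)=\begin{cases}
-(n-1)(a+b)&\text{if $p,q\le2$ or $p,q\ge2$,}\\
-(n-1)\max\{a,b\}-\min\{a,b\}&\text{otherwise.}
\end{cases}
\]

$(1)$ If $1\le p,q\le\infty$ and $m\le m_1(p,q)$, then \eqref{assertion} holds
for all $\phi_1,\phi_2\in\calP$.

$(2)$ Suppose \eqref{assertion} holds with $\phi_1=\phi_2=|\cdot|$.
If $0<p,q\le2$ or $2\le p,q\le\infty$, then $m\le-(n-1)(a+b)$.
If $1/p+1/q=1$, then $m\le m_1(p,q)$.
\end{referthmB}

Whether $m_1(p,q)$ is optimal for the other $p,q$ was left open in \cite{KMT}.
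We shall answer this both for the wave phase and for the whole class $\calP$.
Define
\[
\kappa(a,b)=\max\Big\{(n-1)a+b,\;\;a+\frac n2b,\;\;(n-1)b-(n-2)a\Big\}
\]
and
\[
m_*(p,q)=\begin{cases}
-(n-1)(a+b)&\text{if $0<p,q\le2$ or $2\le p,q\le\infty$,}\\
-\kappa(a,b)&\text{if $0<p\le2\le q\le\infty$,}\\
-\kappa(b,a)&\text{if $0<q\le2\le p\le\infty$.}
\end{cases}
\]
Our first main theorem reads as follows.

\begin{thm}\label{th-suff}
Let $n\ge2$, $0<p,q\le\infty$, and $\phi_1=\phi_2=|\cdot|$.
If $m\le m_*(p,q)$, then \eqref{assertion} holds.
\end{thm}

The three expressions in $\kappa(a,b)$ attain the maximum respectively when
\[
a\ge\frac b2,\qquad \frac{n-2}{2(n-1)}\,b\le a\le\frac b2,\qquad a\le\frac{n-2}{2(n-1)}\,b.
\]
We have $m_*(p,q)>m_1(p,q)$ whenever $n\ge3$, $p\ne2\ne q$, $\min\{p,q\}<2$, and $1/p+1/q<1$.
For instance, if $n=3$ and $(p,q)=(8/5,\infty)$, Theorem B requires the order $-9/8$,
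while Theorem \ref{th-suff} requires only $-7/8$.

The second main theorem shows that nothing more can be gained.

\begin{thm}\label{th-nec}
Let $n\ge2$, $0<p,q\le\infty$, and $\phi_1=\phi_2=|\cdot|$.
If \eqref{assertion} holds, then $m\le m_*(p,q)$.
\end{thm}

The improvement over Theorem B depends on the phase, as the next theorem shows.

\begin{thm}\label{th-phase}
Let $1\le p\le2\le q\le\infty$ and $1\le k\le n-1$. Let $\phi_2=|\cdot|$, and let
$\phi_1\in\calP$ coincide with $-(\xi_1^2+\dots+\xi_k^2)/(4\xi_n)$ near $(0,\dots,0,1)$.
If \eqref{assertion} holds, then $m\le-(n-1)b+(k-2)a$.
\end{thm}

For $k=1$ and $a\le b$, this bound equals $m_1(p,q)$; for $a\ge b$, we have $m_*=m_1$.
Thus, by Theorems \ref{th-nec} and \ref{th-phase} and symmetry,
for every $1\le p,q\le\infty$ the number $m_1(p,q)$ is the largest order for which
\eqref{assertion} holds for all $\phi_1,\phi_2\in\calP$.
For $k=n-1\ge2$ and $0<a<b/2$, the bound is smaller than $m_*(p,q)$,
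although $\phi_1$ then has a Hessian of maximal rank near $(0,\dots,0,1)$.

The core of Theorem \ref{th-suff} is the case $n\ge3$, $q=\infty$, and
\begin{equation}\label{p0m0}
p=p_0=\frac{4(n-1)}{3n-4},\qquad m=m_0=m_*(p_0,\infty)=-\frac{n^2-2}{4(n-1)}.
\end{equation}
For bounded $g$, the function $|e^{i|D|}g|^2$ has the growth of a one-dimensional measure.
We prove a weighted estimate for $e^{i|D|}$ with such weights
by restricting waves to thin spherical shells.

Several ideas come from earlier work.
The restriction estimate rests on the Stein--Tomas argument,
in the form used for Morrey weights (cf.\ Ruiz--Vega \cite{RV}).
For $n=3$ we need a variant of the circle tangency bounds of Kolasa and Wolff \cite{KW}.
The replacement of the wave kernel by thin shells with vanishing moments is in the spirit of
Heo--Nazarov--Seeger \cite{HNS}, and the summation over frequencies is in the spirit of
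Rogers--Seeger \cite{RoS}.
The lower bounds combine Knapp-type examples with the randomization used in \cite[Section 5]{KMT}.

The paper is arranged as follows.
Section \ref{reduction} reduces the problem to linear estimates.
Section \ref{shells} gives the estimates on spherical shells;
the longer argument needed for $n=3$ is deferred to Section \ref{three}.
Section \ref{weighted} contains the weighted estimate,
and Section \ref{sufficiency} the proof of Theorem \ref{th-suff}.
Theorems \ref{th-nec} and \ref{th-phase} are proved in Section \ref{necessity}.

\begin{notation}\label{notation}
We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and denote the inverse transform by $\vee$.
Fix a real radial $\varphi\in C_0^\infty(\R^n)$ that equals $1$ for $|\xi|\le1$
and $0$ for $|\xi|\ge2$. Set $\psi=\varphi-\varphi(2\,\cdot)$, $\psi_0=\varphi$,
and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$.
By $\widetilde\psi_j$ we denote cutoffs of the same kind that equal $1$ on the support of $\psi_j$.
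We write
\[
S_j=e^{i|D|}\psi_j(D),\qquad \Phi_j(x)=2^{jn}(1+2^j|x|)^{-N_0},
\]
where $N_0$ is sufficiently large in terms of $n$ and $p$.
With $Q$ running over the unit lattice cubes, and for $W\ge0$, we set
\[
\|F\|_{(L^u,\ell^p)}=\big\|\big(\|F\|_{L^u(Q)}\big)_Q\big\|_{\ell^p},\qquad
[W]=\sup_{x\in\R^n,\;0<\rho\le1}\frac1\rho\int_{B(x,\rho)}W.
\]
The letter $\epsilon$ denotes a positive number that may change from line to line.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to linear estimates}\label{reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\theta\in C_0^\infty(\R^n\setminus\{0\})$, $j\ge1$, and every $N$, one has
\begin{equation}\label{kernel}
\big|\big(e^{\pm i|\xi|}\theta(2^{-j}\xi)\big)^\vee(x)\big|
\lesssim2^{j(n+1)/2}\big(1+2^j\big||x|-1\big|\big)^{-N};
\end{equation}
see \cite[Lemma 3.1]{KMST}. Let $\calK_j$ be the kernel of $S_j$.
For $j\ge1$, the bound \eqref{kernel} holds for $2^{-j|\alpha|}\partial^\alpha\calK_j$.
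It also holds, with $N=N_0-n-1$, for $\Phi_k*|\calK_j|$ if $k\ge j$.
Moreover $\calK_0\in L^1$ (\cite[Lemma 3.1]{KMT}).

Given $m<0$, we define
\begin{align*}
\calA f&=\Big(\sum_{k\ge0}\big(2^{km}\,\Phi_k*|S_kf|\big)^2\Big)^{1/2},\\
\calB g&=\Big(\sum_{j\ge0}\big(\Phi_j*|S_jg|\big)^2\Big)^{1/2}
+\sup_{j\ge0}\,\Phi_j*|S_0g+\dots+S_jg|.
\end{align*}

\begin{lem}\label{lem-para}
Let $m<0$, $0<r<\infty$, and $\sigma\in S^m_{1,0}(\R^{2n})$.
The operator $T$ with multiplier $e^{i(|\xi|+|\eta|)}\sigma(\xi,\eta)$ satisfies
$\|T(f,g)\|_{L^r}\lesssim\|\calA f\cdot\calB g\|_{L^r}$.
\end{lem}

\begin{proof}
Write
\[
\sigma=\sum_{k\le j+2}\sigma\,\psi_k(\xi)\psi_j(\eta)
+\sum_{k\ge3}\sigma\,\psi_k(\xi)\varphi(2^{-k+3}\eta).
\]
If $k\le j+2$, the inverse Fourier transform of
$\sigma\widetilde\psi_k(\xi)\widetilde\psi_j(\eta)$ is $O(2^{jm}\Phi_k(y)\Phi_j(z))$.
Hence the first sum contributes at most a constant times
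\[
\sum_{k\le j+2}2^{(j-k)m}\big(2^{km}\Phi_k*|S_kf|\big)\big(\Phi_j*|S_jg|\big)
\lesssim\calA f\cdot\calB g.
\]
Similarly, the $k$-th term of the second sum gives a function that is
$O(2^{km}(\Phi_k*|S_kf|)\,\calB g)$.
Its spectrum lies in $\{2^{k-2}\le|\zeta|\le2^{k+2}\}$.
Thus the Littlewood--Paley theory for $H^r$ gives the desired bound.
\end{proof}

\begin{lem}\label{lem-B}
We have $[(\calB g)^2]\lesssim\|g\|_{L^\infty}^2$, and
$\|\calB g\|_{(L^2,\ell^q)}\lesssim\|g\|_{L^q}$ for $2\le q\le\infty$.
\end{lem}

\begin{proof}
By Plancherel's theorem and the maximal theorem,
the sublinear operator $\calB$ is bounded on $L^2$.
Let $\|g\|_{L^\infty}\le1$ and $\rho\le1$.
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{||y-x_0|-1|\le2\rho\}$.
Then $\|\calB g_1\|_{L^2}^2\lesssim\rho$. For $x\in B(x_0,\rho)$, \eqref{kernel} gives
\[
\calB g_2(x)\lesssim\sum_{j\ge0}\sup_{k\ge j}\big(\Phi_k*|\calK_j|*|g_2|\big)(x)
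\lesssim\sum_{j\ge0}2^{j(n-1)/2}(1+2^j\rho)^{-n}\lesssim\rho^{-(n-1)/2}.
\]
This proves the first claim, and hence the second for $q=\infty$.
The other $q$ follow by applying the Marcinkiewicz theorem to
$g\mapsto(\|\calB g\|_{L^2(Q)})_Q$.
\end{proof}

Each single term of $\calA f$ is harmless. Indeed, $e^{i|\xi|}\psi_k(\xi)$ belongs to
$\dot S^0_{1,0}(\R^n)$ and is thus a multiplier of $H^p$.
Since $S_kf$ has compact spectrum, Peetre's maximal inequality yields
\begin{equation}\label{low}
\big\|\Phi_k*|S_kf|\big\|_{(L^\infty,\ell^p)}\le C_k\|f\|_{H^p},\qquad0<p<\infty.
\end{equation}

\begin{prop}\label{prop-A}
Suppose that $0<p\le1$ and $2\le q\le\infty$, or that $(p,q)=(4/3,\infty)$.
Let $m=-(n-1)a-b$ and $1/u=1/p-b$. Then
$\|\calA f\|_{(L^u,\ell^p)}\lesssim\|f\|_{H^p}$.
\end{prop}

\begin{proof}
By \eqref{low} we may omit the term $k=0$.

{\it The case $p=4/3$.}\/ Here $u=4$ and $m=-(n+1)/4$.
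Interpolation between Plancherel's theorem and $\|\calK_k\|_{L^\infty}\lesssim2^{k(n+1)/2}$ gives
$2^{km}\|S_kh\|_{L^4}\lesssim\|h\|_{L^{4/3}}$.
Put $f_k=\widetilde\psi_k(D)f$. Using \eqref{kernel} for distant cubes, we obtain
\[
2^{km}\big\|\Phi_k*|S_kf|\big\|_{L^4(Q)}
\lesssim\sum_{Q'}(1+\dist(Q,Q'))^{-n-1}\|f_k\|_{L^{4/3}(Q')}.
\]
Since $4/3\le2\le4$, Minkowski's inequality gives the same bound for
$\|\calA f\|_{L^4(Q)}$ with $f_k$ replaced by $(\sum_k|f_k|^2)^{1/2}$.
The Littlewood--Paley inequality now proves the claim.

{\it The case $p\le1$.}\/ Here $p\le u\le2$, so $\|\cdot\|_{(L^u,\ell^p)}^p$ is subadditive.
Fix an integer $M>na$. By the atomic decomposition, it suffices to prove
\begin{equation}\label{atom}
\sum_{k\ge1}2^{kmp}\|F_k\|_{(L^u,\ell^p)}^p\lesssim1,\qquad F_k=\Phi_k*|S_kf|,
\end{equation}
when $f$ is supported in $B(0,\rho)$, $|f|\le\rho^{-n/p}$,
and the moments of $f$ of order less than $M$ vanish.
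Let $t=\max\{\rho,2^{-k}\}$ and $v(x)=(1+||x|-1|/t)^{N_1}$,
where $N_1$ is large and $N_0>N_1+n$. We claim
\begin{equation}\label{atomL2}
\|vF_k\|_{L^2}\lesssim\rho^{-na}\min\{1,(2^k\rho)^M\}.
\end{equation}
Since $v(x+z)\le v(x)(1+2^k|z|)^{N_1}$, we need only check this for $S_kf$ in place of $F_k$.
If $2^k\rho\le1$, Taylor's formula bounds $|S_kf|$ by $\|f\|_{L^1}(2^k\rho)^M$
times the right hand side of \eqref{kernel} with $j=k$, which gives \eqref{atomL2}.
If $2^k\rho>1$, we use Plancherel's theorem where $||x|-1|\le2\rho$.
On the remaining set, \eqref{kernel} and Young's inequality bound the $L^2$ norm of $vS_kf$
by a constant times $\|f\|_{L^1}2^{kn/2}(2^k\rho)^{-n/2}\lesssim\rho^{-na}$.

As $1/u-1/2=a-b$ and $1/p-1/2=a$, H\"older's inequality bounds $\|F_k\|_{(L^u,\ell^p)}$
by a constant times $t^{a-b}\|vF_k\|_{L^2}$ if $t\le1$, and $t^{na}\|vF_k\|_{L^2}$ if $t\ge1$.
Hence $2^{km}\|F_k\|_{(L^u,\ell^p)}$ is $O(2^{km})$ for $\rho\ge1$ and
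$O(\min\{(2^k\rho)^m,(2^k\rho)^{M-na}\})$ for $\rho\le1$. This proves \eqref{atom}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates on spherical shells}\label{shells}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, we assume $n\ge3$ and write $\lambda=2^j$ and $\delta=2^{-j}$.
Here $j\ge j_0$, with $j_0=j_0(n)$ sufficiently large. We set
\[
\Sigma_{\delta'}(x)=\{y\mid||y-x|^2-1|\le\delta'\},\quad\Sigma(x)=\Sigma_\delta(x),\quad
\Omega_L=\{x\mid L\le|x|\le\min\{4L,1/2\}\}.
\]
Note that $y\in\Sigma(x)$ if and only if $x\in\Sigma(y)$.

We first replace $S_j^*$ by convolutions with kernels supported in $\Sigma(0)$.
Take an even nonnegative $\chi_0\in C_0^\infty((-1/2,1/2))$, $\chi_0\not\equiv0$.
Let $\chi_1=\chi_0^{(2n)}$, $\chi_2=\chi_1'$, and
\[
K_l(x)=\lambda^{(n+1)/2}\chi_l\big(\lambda(|x|^2-1)\big),\qquad l=1,2.
\]
Below, $(K,\chi)$ stands for either $(K_1,\chi_1)$ or $(K_2,\chi_2)$.

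\begin{lem}\label{lem-model}
$(1)$ $|\widehat K(\xi)|\lesssim(1+\delta|\xi|)^{-1}$.

$(2)$ $e^{-i|\xi|}\psi(\delta\xi)=\sum_{l=1}^2\theta_l(\delta\xi)\widehat{K_l}(\xi)$,
where the $\theta_l$ stay in a bounded subset of $C_0^\infty(\R^n)$ as $j$ varies.
\end{lem}

\begin{proof}
Let $d\omega$ be the surface measure on $S^{n-1}$ and $\rho=(1+\delta v)^{1/2}$. Then
\[
\widehat K(\xi)=\tfrac12\lambda^{(n-1)/2}\int\chi(v)\,\rho^{n-2}\,\widehat{d\omega}(\rho\xi)\,dv.
\]
For $|\xi|\ge\lambda$, (1) follows from $|\widehat{d\omega}(\xi)|\lesssim|\xi|^{-(n-1)/2}$.
For $|\xi|\le\lambda$, the $n$-th derivative of $\rho^{n-2}\widehat{d\omega}(\rho\xi)$ in $v$ is
$O(\delta^n(1+|\xi|)^{(n+1)/2})$, and (1) follows from the vanishing moments of $\chi$.

The asymptotic expansion of $\widehat{d\omega}$ gives
$\widehat{K_l}(\xi)=\sum_\pm e^{\pm i|\xi|}A_{l,\pm}(\delta\xi)$ for $1/4\le\delta|\xi|\le4$, where
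\[
A_{l,\pm}(\zeta)\to c_\pm|\zeta|^{-(n-1)/2}\widehat{\chi_l}(\mp|\zeta|/2)
\quad\text{in $C^\infty$ as $j\to\infty$},\qquad c_\pm\neq0.
\]
The function $\widehat{\chi_1}(t)$ is even and nonzero for $0<t\le2$, and
$\widehat{\chi_2}(t)=it\widehat{\chi_1}(t)$. Hence the limiting matrix is invertible.
We obtain (2) by solving $\sum_l\theta_lA_{l,-}=\psi$ and $\sum_l\theta_lA_{l,+}=0$.
\end{proof}

\begin{lem}\label{lem-three-shells}
Let $z,z'\in\Omega_L$ and $\delta\le\delta'\le L/10$.

$(1)$ We have
\[
\Big|\int_{\Sigma(0)}K(y-z)K(y-z')\,dy\Big|
\lesssim\lambda^{n-1}L^{-1}\big(\lambda L|z-z'|\big)^{-(n-2)/2}.
\]

$(2)$ If $n=3$, then $|\Sigma_{\delta'}(0)\cap\Sigma_{\delta'}(z)|\lesssim\delta'^{\,2}/L$ and
\[
|\Sigma_{\delta'}(0)\cap\Sigma_{\delta'}(z)\cap\Sigma_{\delta'}(z')|
\lesssim\delta'^{\,5/2}L^{-3/2}|z-z'|^{-1/2}.
\]
\end{lem}

\begin{proof}
In (1) we take $\delta'=\delta$. We may assume $z=|z|e_1$. Write $y=(y_1,y_\perp)$
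and $y_\perp=|y_\perp|\omega$ with $\omega\in S^{n-2}$.
On $\Sigma_{\delta'}(0)\cap\Sigma_{\delta'}(z)$ we have $|y_1-|z|/2|\le\delta'/L$ and $|y_\perp|\approx1$.
Thus $(y_1,|y_\perp|)$ ranges over a set of area $O(\delta'^{\,2}/L)$.
Fix such a point; this determines $K(y-z)$. We have
\[
|y-z'|^2-1=A-2|y_\perp|\,z'_\perp\cdot\omega,\qquad
A=z_1'(z_1'-|z|)+|z'_\perp|^2+O(\delta'),
\]
with $A$ independent of $\omega$.
If $y\in\Sigma_{\delta'}(z')$ for some $\omega$, then
$|z_1'|\,|z_1'-|z||\lesssim|z'_\perp|+\delta'$. This implies
\begin{equation}\label{perp}
L|z-z'|\lesssim|z'_\perp|+\delta',
\end{equation}
because either $|z_1'|\ge L/2$, or $|z'_\perp|\ge L/2$ and \eqref{perp} is trivial.

Since $\widehat\chi$ vanishes to order $2n$ at the origin,
Fourier inversion and the decay of the Fourier transform of the measure on $S^{n-2}$ give
\[
\Big|\int_{S^{n-2}}\chi\big(\lambda(A-2|y_\perp|\,z'_\perp\cdot\omega)\big)\,d\omega\Big|
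\lesssim\int\frac{|\widehat\chi(t)|\,dt}{(1+\lambda|t||z'_\perp|)^{(n-2)/2}}
\lesssim(1+\lambda|z'_\perp|)^{-(n-2)/2}.
\]
Together with \eqref{perp}, this proves (1).
If $n=3$, the set of $\omega\in S^1$ with $y\in\Sigma_{\delta'}(z')$ has length
$O((1+|z'_\perp|/\delta')^{-1/2})$, and (2) follows in the same way.
\end{proof}

In dimension three we shall need an estimate below the exponent $2$.
It will be proved in Section \ref{three}. We write $\|\mu\|$ for the total mass of $\mu$.

\begin{prop}\label{prop-three}
Let $n=3$, $L\ge\delta^{1/2}$, and $\tau=2-1/300$. If $\mu$ is a positive measure on $\Omega_L$ with
$\mu(B(x,\rho))\le\rho/L$ for all balls, then
\[
\int_{\Sigma(0)}\mu(\Sigma(y))^\tau\,dy\lesssim\delta^{5/2}L^{-2}\|\mu\|.
\]
\end{prop}

\begin{defn}
Let $\ell\ge\delta^{1/2}$. A set $E\subset\R^n$ is {\it of type $\ell$}\/ if the measure
$\mu_E=\lambda^{n/2}\ell^{2-n}\ichi_E\,dx$ satisfies $\mu_E(B(x,\rho))\le\rho$ for all balls.
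For such a set we put
\[
w_\ell=\delta^{1/2}\ell^{1-n},\qquad N(E)=w_\ell^2|E|.
\]
\end{defn}

If $|u|\le w_\ell\ichi_E$, then the size of $K$ and Lemma \ref{lem-model} (1) give
\begin{equation}\label{basic}
|K*u(y)|\lesssim\ell^{-1}\mu_E(\Sigma(y)),\qquad\|K*u\|_{L^2}^2\lesssim N(E).
\end{equation}
The following restriction estimate is the key to our argument.

\begin{prop}\label{prop-trace}
If $n\ge4$, let $\tau=2$ and $1<\gamma<2$. If $n=3$, let $\tau=2-1/300$ and $\gamma=3-\tau$.
Suppose $L\ge\ell$, $E\subset x_1+\Omega_L$ is of type $\ell$, and $|u|\le w_\ell\ichi_E$. Then
\[
\int_{\Sigma(x_1)}|K*u|^\tau\lesssim(\ell/L)^\gamma N(E).
\]
\end{prop}

\begin{proof}
We may assume $x_1=0$. If $n=3$, then $N(E)=\delta^{5/2}\ell^{-3}\|\mu_E\|$,
and the claim follows from \eqref{basic} and Proposition \ref{prop-three} with $\mu=\mu_E/L$.

Let $n\ge4$ and $d=\ell^2/(20\sqrt n\,L)$. Note that $\delta\lesssim d$.
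We first show that, if $h$ is supported in a cube of side $d$ containing a point $x_0\in\Omega_L$, then
\begin{equation}\label{local}
\int_{\Sigma(0)}|K*h|^2\lesssim(\ell/L)^2\|h\|_{L^2}^2.
\end{equation}
Put $v=K*h$ and $X_{ik}=(y-x_0)_i\partial_k-(y-x_0)_k\partial_i$.
Since $K$ is radial,
\[
X_{ik}v=\partial_kK*\big((\cdot-x_0)_ih\big)-\partial_iK*\big((\cdot-x_0)_kh\big).
\]
Hence $\|X_{ik}v\|_{L^2}\lesssim\lambda d\|h\|_{L^2}$ by Lemma \ref{lem-model} (1).
We use polar coordinates about $x_0$, with radius $\rho$ and with the angle $\vartheta$
measured from $-x_0$. On the support of $v$ we have $|\rho-1|\le|x_0|/10$. Since
\[
|y|^2=\rho^2+|x_0|^2-2\rho|x_0|\cos\vartheta,
\]
for each such $\rho$ the condition $y\in\Sigma(0)$ confines $\vartheta$ to a subinterval of
$[\pi/3,2\pi/3]$ of length $O(\delta/L)$. On each meridian,
\[
\sup_{\pi/3\le\vartheta\le2\pi/3}|v|^2\lesssim\int_{\pi/3}^{2\pi/3}
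\Big(|v|^2+|v|\sum_{i,k}|X_{ik}v|\Big)d\vartheta.
\]
Integrating in the other variables, we bound the left hand side of \eqref{local} by a constant times
$(\delta/L)(1+\lambda d)\|h\|_{L^2}^2$. This proves \eqref{local}.

Now split $u=\sum u_I$ by a grid of cubes $I$ of side $d$, and expand $\int_{\Sigma(0)}|K*u|^2$.
By \eqref{local}, the pairs of equal or adjacent cubes contribute $O((\ell/L)^2\|u\|_{L^2}^2)$.
For the other pairs we use Lemma \ref{lem-three-shells} (1) and Schur's test.
Since $E$ is of type $\ell$, the points $z,z'$ with $|z-z'|\approx d'$ contribute
at most $\|u\|_{L^2}^2$ times a constant multiple of
\[
\lambda^{n-1}L^{-1}(\lambda Ld')^{-(n-2)/2}\cdot\delta^{n/2}\ell^{n-2}d'
\approx(\ell/L)^2(d/d')^{(n-4)/2}.
\]
The sum over dyadic $d'\in[d,8L]$ is $O((\ell/L)^2\log(2L/\ell))$.
As $\|u\|_{L^2}^2\le N(E)$, the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
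\section{A weighted estimate for the half-wave operator}\label{weighted}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p_0$ and $m_0$ be as in \eqref{p0m0}, and let $s=4-4/n$ be the exponent conjugate to $p_0$.
This section is devoted to the following theorem.

\begin{thm}\label{th-weight}
Let $n\ge3$. If $0\le W_j\le2^{j(n-1)}$ and $[W_j]\le1$ for all $j\ge j_0$, then
\[
\sum_{j\ge j_0}2^{jm_0p_0}\int|S_jf|^{p_0}W_j^{p_0/2}\lesssim\|f\|_{L^{p_0}}^{p_0}.
\]
\end{thm}

The proof uses two lemmas.

\begin{lem}\label{lem-sum}
Let $t\ge1$, and let nonnegative functions $V_i$ satisfy
$\int\min\{V_i,V_k\}^t\le2^{-\epsilon|i-k|}(N_i+N_k)$ for all $i,k$.
Then $\int(\sum_iV_i)^t\le C_{t,\epsilon}\sum_iN_i$.
\end{lem}

\begin{proof}
We may assume that only finitely many $V_i$ are nonzero.
At a given point, let $V_{i_0}$ be the largest of them. Then
\[
\sum_iV_i=\sum_l\min\{V_{i_0},V_{i_0+l}\}\le\sum_l\Big(\sum_i\min\{V_i,V_{i+l}\}^t\Big)^{1/t}.
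\]
Take the $L^t$ norm and apply Minkowski's inequality in $l$.
\end{proof}

Let $P_R$ denote the operator of averaging over balls of radius $R$.

\begin{lem}\label{lem-restricted}
There exist $t>s$ and $\epsilon>0$, depending only on $n$, with the following property.
For $\ell=2^i\delta^{1/2}$, $i=0,1,\dots$, let $E_\ell$ be a set of type $\ell$ and let
$|u_\ell|\le w_\ell\ichi_{E_\ell}$. Suppose all the $E_\ell$ lie in one ball of radius $1/8$.
Then, for $\delta\le R\le1/16$,
\[
\int\Big(P_R\sum_\ell|K*u_\ell|\Big)^t\lesssim(\delta/R)^\epsilon\sum_\ell N(E_\ell).
\]
\end{lem}

\begin{proof}
Write $U_\ell=|K*u_\ell|$, $V_\ell=P_RU_\ell$, $\mu_\ell=\mu_{E_\ell}$, and $N_\ell=N(E_\ell)$.
Take $\tau$ and $\gamma$ as in Proposition \ref{prop-trace}, with $\gamma=2-1/(2n)$ if $n\ge4$.
The function $\Theta(v)=v^2(1+v)^{\tau-2}$ is convex and increasing on $[0,\infty)$, and
$\Theta(v+v')\lesssim v^2+v'^{\,\tau}$. By Fubini's theorem,
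\begin{equation}\label{fubini}
\int N\big(E_\ell\cap B(x_1,\rho)\big)\,d\mu_{\ell'}(x_1)\le\rho N_\ell
\quad\text{for all $\ell,\ell',\rho$.}
\end{equation}

{\it Step 1.}\/ We prove
\begin{equation}\label{cross}
\int V_{\ell'}\,\Theta(V_\ell)\lesssim(\delta/R)^{(\gamma-1)/2}\,\frac\ell{\ell'}\,N_\ell.
\end{equation}
The kernel $\pi_R$ of $P_R^2$ is $O(R^{-n})$, is supported in $|z|\le2R$, and has integral $1$.
By Jensen's inequality and \eqref{basic}, the left hand side of \eqref{cross} is at most
\[
\int(P_R^2U_{\ell'})\,\Theta(U_\ell)\lesssim
\frac1{\ell'}\iint\pi_R(z)\int_{\Sigma(x_1+z)}\Theta(U_\ell)\,dy\,dz\,d\mu_{\ell'}(x_1).
\]
Put $L_1=8\ell(R/\delta)^{1/2}$, so that $L_1\ge8R$ and $L_1\ge8\ell$. For fixed $x_1\in E_{\ell'}$, let
\begin{equation}\label{pieces}
E^0=E_\ell\cap B(x_1,L_1),\qquad
E^i=\{x\in E_\ell\mid2^{i-1}L_1\le|x-x_1|<2^iL_1\},\quad i\ge1,
\end{equation}
and $u^i=u_\ell\ichi_{E^i}$. Then
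$\Theta(U_\ell)\lesssim|K*u^0|^2+\sum_{i\ge1}i^2|K*u^i|^\tau$.
Since
\[
\int\pi_R(z)\ichi_{\Sigma(x_1+z)}(y)\,dz\lesssim\delta/R,
\]
the integral of the first term in $y$ and $z$ is $O((\delta/R)N(E^0))$.
For $i\ge1$ we have $E^i\subset x_1+z+\Omega_L$ with $L=\frac34\,2^{i-1}L_1$,
so Proposition \ref{prop-trace} applies. Using \eqref{fubini}, we obtain the bound
\[
\frac{N_\ell}{\ell'}\bigg(\frac\delta RL_1+\sum_{i\ge1}i^2\Big(\frac\ell{2^iL_1}\Big)^\gamma2^iL_1\bigg).
\]
As $1<\gamma<2$, this gives \eqref{cross}.

{\it Step 2.}\/ Let $t_1=1+\tau$ if $n=3$ and $t_1=4-1/n$ if $n\ge4$. Thus $s<t_1<4$. We prove
\begin{equation}\label{diag}
\int\big(V_\ell^2+V_\ell^{t_1}\big)\lesssim N_\ell.
\end{equation}
The $L^2$ bound follows from \eqref{basic}.
If $n=3$, the other bound follows from it and from \eqref{cross} with $\ell'=\ell$.

Let $n\ge4$, $\theta=1-1/n$, and $\Lambda(y)=\ell^{-1}\mu_\ell(\Sigma(y))$. By \eqref{basic},
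\begin{equation}\label{t1}
\int V_\ell^{t_1}\le\int U_\ell^{3+\theta}\lesssim\int\Lambda^{1+\theta}U_\ell^2
=\frac1\ell\int\Big(\int_{\Sigma(x_1)}\Lambda^\theta U_\ell^2\Big)d\mu_\ell(x_1).
\end{equation}
Define $E^i$ and $u^i$ as in \eqref{pieces}, now with $L_1=\ell$. For all $i\ge0$ we have
\begin{equation}\label{two}
\int_{\Sigma(x_1)}|K*u^i|^2\lesssim2^{-\gamma i}N(E^i),\qquad
\int_{\Sigma(x_1)}\Lambda\,|K*u^i|^2\lesssim2^{(1-\gamma)i}N(E^i).
\end{equation}
The first inequality is Proposition \ref{prop-trace}, or \eqref{basic} if $i=0$.
For the second, we split the measure $\mu_\ell$ in the definition of $\Lambda$.
Its part in $B(x_1,2^{i+1}\ell)$ contributes at most $2^{i+1}$ to $\Lambda$,
and we use the first inequality. The remaining part contributes at most
\[
\frac1\ell\int_{|x_2-x_1|\ge2^{i+1}\ell}\Big(\int_{\Sigma(x_2)}|K*u^i|^2\Big)d\mu_\ell(x_2)
\lesssim\sum_{k>i}2^k\,2^{-\gamma k}N(E^i).
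\]
Here we used Proposition \ref{prop-trace} with center $x_2$ and $L=|x_2-x_1|/2$.
This proves \eqref{two}.

By \eqref{two} and H\"older's inequality,
$\int_{\Sigma(x_1)}\Lambda^\theta|K*u^i|^2\lesssim2^{(\theta-\gamma)i}N(E^i)$.
Also $U_\ell^2\lesssim\sum_i(1+i)^2|K*u^i|^2$. Hence, by \eqref{fubini},
the right hand side of \eqref{t1} is at most a constant times
$N_\ell\sum_i(1+i)^22^{(1+\theta-\gamma)i}$. The series converges because $\gamma>1+\theta$.

{\it Step 3.}\/ Fix $t\in(s,t_1)$. For $\ell\le\ell'$, set $Z=\min\{V_\ell,V_{\ell'}\}$ and
$\beta=(\delta/R)^{(\gamma-1)/2}\ell/\ell'$. We use \eqref{diag} where $Z<\beta^{1/3}$ or
$Z>\beta^{-1/3}$. Elsewhere $Z^t\lesssim\beta^{-2/3}Z\Theta(Z)$, and we use \eqref{cross}. Thus
\[
\int Z^t\lesssim\big(\beta^{(t-2)/3}+\beta^{(t_1-t)/3}+\beta^{1/3}\big)N_\ell.
\]
The conclusion now follows from Lemma \ref{lem-sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-weight}]
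Fix $j$ and write $W=W_j$. We first prove
\begin{equation}\label{single}
\big\|P_R|K*(W^{1/2}h)|\big\|_{L^s}\lesssim(\delta/R)^\epsilon\lambda^{-m_0}\|h\|_{L^s},
\qquad\delta\le R\le1/16.
\end{equation}
Since $K$ is supported in $B(0,2)$, we may assume that $W$ is supported in a ball of radius $1/8$.
As $W\le\lambda^{n-1}$, the set $\{W>0\}$ is the disjoint union of the sets
\[
E_\ell=\{x\mid\lambda^{n/2}\ell^{2-n}\le W(x)<\lambda^{n/2}(\ell/2)^{2-n}\},
\qquad\ell=2^i\delta^{1/2},\;\;i\ge0.
\]
As $[W]\le1$, the set $E_\ell$ is of type $\ell$.
Put $w=\sum_\ell w_\ell\ichi_{E_\ell}$, and consider the sublinear operator
$v\mapsto P_R|K*(wv)|$ on the measure space $(\{W>0\},w^2dx)$.
It maps $L^2(w^2dx)$ to $L^2(dx)$ by Lemma \ref{lem-model} (1).
If $|v|\le\ichi_G$, Lemma \ref{lem-restricted} applied to the sets $E_\ell\cap G$ gives
\[
\big\|P_R|K*(wv)|\big\|_{L^t}^t\lesssim(\delta/R)^\epsilon\int_Gw^2dx.
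\]
Thus the operator is of restricted type $(t,t)$. Since $2<s<t$, real interpolation
(see \cite[Theorem 1.4.19]{G}) shows that it maps $L^s(w^2dx)$ to $L^s(dx)$ with norm
$O((\delta/R)^\epsilon)$. We take $v=W^{1/2}h/w$. On $E_\ell$,
\[
W^{s/2}w^{2-s}\approx\lambda^{ns/4+(s-2)/2}\,\ell^{\,ns/2-2(n-1)}=\lambda^{-m_0s},
\]
and \eqref{single} follows.

Now let $H_j=2^{jm_0}S_j^*(W_j^{1/2}h_j)$ and $j_0\le k\le j$. By Lemma \ref{lem-model} (2),
\[
\Phi_k*|H_j|\lesssim2^{jm_0}\sum_l\Phi_k*|K_l*(W_j^{1/2}h_j)|.
\]
The function $\Phi_k$ is dominated by a summable combination of translates of the kernel of $P_R$
with $R=2^{-k}$. Hence \eqref{single} gives
\[
\big\|\Phi_k*|H_j|\big\|_{L^s}\lesssim2^{-\epsilon(j-k)}\|h_j\|_{L^s}.
\]
Since $H_k$ has spectrum in $|\xi|\le2^{k+1}$, we have $|H_k|\lesssim\Phi_k*|H_k|$.
Thus $\|H_k\|_{L^s}\lesssim\|h_k\|_{L^s}$ and, by Jensen's inequality,
$|H_k|^{s-1}\lesssim\Phi_k*|H_k|^{s-1}$. It follows that
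\begin{align*}
\int\min\{|H_j|,|H_k|\}^s&\le\int|H_j||H_k|^{s-1}\lesssim\int(\Phi_k*|H_j|)|H_k|^{s-1}\\
&\lesssim2^{-\epsilon(j-k)}\big(\|h_j\|_{L^s}^s+\|h_k\|_{L^s}^s\big).
\end{align*}
By Lemma \ref{lem-sum}, $\|\sum_jH_j\|_{L^s}^s\lesssim\sum_j\|h_j\|_{L^s}^s$.
This is the dual form of the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th-suff}}\label{sufficiency}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We may assume $m=m_*(p,q)$. The case $2\le p,q\le\infty$ is contained in Theorem B.
By symmetry, it remains to consider $0<p\le2$.

{\it Case 1: $0<p,q\le2$.}\/ The argument of \cite[Section 3]{KMT} applies in this whole range.
We use \cite[Proposition 2.3 (1)]{KMT}: if $m',m''\le0$ and
$\sigma\in\dot S^{m'+m''}_{1,0}(\R^{2n})$, then
\[
\sigma(\xi,\eta)|\xi|^{-m'}|\eta|^{-m''}\in\calM(H^p\times H^q\to L^r),\qquad0<p,q<\infty.
\]
Write
\[
e^{i|\xi|}=e^{i|\xi|}\varphi(\xi)+|\xi|^{(n-1)a}\cdot e^{i|\xi|}(1-\varphi(\xi))|\xi|^{-(n-1)a}.
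\]
The first term lies in $\dot S^0_{1,0}(\R^n)$ and so is a multiplier of $H^p$.
By Theorem A, the same is true of the factor following $|\xi|^{(n-1)a}$.
Decompose $e^{i|\eta|}$ likewise, with $b$ in place of $a$.
Since $S^m_{1,0}\subset\dot S^{\widetilde m}_{1,0}$ for $m\le\widetilde m\le0$,
the quoted result applies to each of the four resulting terms.

{\it Case 2: $0<p\le1$ and $2\le q\le\infty$, or $(p,q)=(4/3,\infty)$.}\/
Here $m=-(n-1)a-b$. With $u$ as in Proposition \ref{prop-A}, we have $1/u+1/2=1/r$, so
\[
\|\calA f\cdot\calB g\|_{L^r}\le\|\calA f\|_{(L^u,\ell^p)}\|\calB g\|_{(L^2,\ell^q)}.
\]
The claim follows from Lemmas \ref{lem-para} and \ref{lem-B} and Proposition \ref{prop-A}.

{\it Case 3: $n\ge3$ and $(p,q)=(p_0,\infty)$.}\/
Let $\|g\|_{L^\infty}\le1$ and $W=(\calB g)^2$. By Lemma \ref{lem-B}, $[W]\lesssim1$.
Therefore $W_k=\Phi_k*W$ satisfies $[W_k]\lesssim1$ and $W_k\lesssim2^{k(n-1)}$.
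Since $1\le p\le2$, Jensen's inequality gives
\[
\|\calA f\cdot\calB g\|_{L^p}^p\le\sum_k2^{kmp}\int(\Phi_k*|S_kf|)^pW^{p/2}
\lesssim\sum_k2^{kmp}\int|S_kf|^pW_k^{p/2}.
\]
The terms with $k<j_0$ of the first sum are $O(\|f\|_{L^p}^p)$ by \eqref{low}.
The other terms are estimated by Theorem \ref{th-weight}.
Lemma \ref{lem-para} now proves the claim.

{\it Case 4: $1\le p\le2\le q\le\infty$.}\/
If $n=2$ or $a\ge b$, then $m_*=m_1$ and Theorem B applies.
Let $n\ge3$ and $a\le b$, so that $r\ge1$.
By Theorem B and Cases 2 and 3, the theorem holds for $(a,b)=(0,0)$ and for
\[
b=\frac12,\qquad a=0,\;\;\frac{n-2}{4(n-1)},\;\;\frac14,\;\;\frac12.
\]
The function $\kappa$ is linear on each of the three triangles formed by the origin and two consecutive
points of this list, and these triangles cover $\{0\le a\le b\le1/2\}$.
We conclude by complex interpolation, as in \cite[Section 4]{KMT} and
\cite[Proof of Theorem 2.2]{BBMNT}.
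Namely, to interpolate between the orders $m'$ and $m''$, one uses the analytic family
\[
\sigma(\xi,\eta)(1+|\xi|^2+|\eta|^2)^{((1-z)m'+zm''-m)/2}.
\]
Its seminorms grow polynomially in $\operatorname{Im}z$,
and by the closed graph theorem finitely many of them control the operator norms.
The proof of Theorem \ref{th-suff} is complete. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions on $m$}\label{necessity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In view of Theorem B (2) and symmetry, we assume $0<p\le2\le q\le\infty$.
Let $n\ge2$, $\phi_1\in\calP$, and $\phi_2=|\cdot|$, and suppose \eqref{assertion} holds.
We again write $\lambda=2^j=1/\delta$ with $j$ large.
By the closed graph theorem (see \cite[Section 5]{KMT}),
\begin{equation}\label{test}
\lambda^m\big\|e^{i\phi_1(D)}f\cdot e^{i|D|}g\big\|_{L^r}\lesssim\|f\|_{H^p}\|g\|_{L^q}
\end{equation}
for $f,g\in\calS$ with spectra in $\{\lambda/2\le|\xi|\le2\lambda\}$.

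Let $c>0$ be a small constant. All our examples involve sets of the form
\begin{equation}\label{setE}
E=\{x\mid|x_i|\le l_i\;\;(1\le i\le n-1),\;\;|x_n-\Gamma(x_1,\dots,x_{n-1})|\le c\delta\},
\end{equation}
where $l_i\ge c\delta$, $|\nabla\Gamma|\le1/10$, and the diameter of $E$ is at most $1/10$.

\begin{lem}\label{lem-test}
Let $E$ be as above and $Y$ a set of finite positive measure.
Suppose $f\in\calS$ has spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$ and satisfies
\[
\|f\|_{H^p}\lesssim|Y|^{1/p},\qquad|e^{i\phi_1(D)}f|\gtrsim(|Y|/|E|)^{1/2}\;\;\text{on $E$}.
\]
Then $\lambda^m(|E|/|Y|)^a(l_1/|E|)^b\le C_\epsilon\lambda^\epsilon$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
Take a nonzero nonnegative $\Psi\in C_0^\infty(B(e_1,1/100))$.
Set $\widehat h(\eta)=e^{-i|\eta|}\Psi(\delta\eta)$ and
\[
G(y)=\Big(\int_E|h(y-z)|^2dz\Big)^{1/2}.
\]
Then $\|G\|_{L^2}^2\approx\lambda^n|E|$. We claim that $\|G\|_{L^\infty}^2\lesssim\lambda^n|E|/l_1$.
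If $|y-z-e_1|\ge1/10$ for all $z\in E$, then $h(y-z)=O(\lambda^{-N})$ by integration by parts.
Otherwise $|y-z-e_1|\le1/5$ on $E$.
Fix $z_2,\dots,z_{n-1}$ and $z_n-\Gamma$. Along the resulting curve,
the derivative of $|y-z|$ in $z_1$ is at most $-1/2$.
By \eqref{kernel}, the integral of $|h(y-z)|^2$ in $z_1$ is $O(\lambda^n)$, which proves the claim.

Let $q_0=q$ if $q<\infty$, and let $q_0$ be a large finite number if $q=\infty$. Then
$\|G\|_{L^{q_0}}\lesssim(\lambda^n|E|)^{1/2}l_1^{-b}$.
By Bernstein's inequality, $\|g\|_{L^q}$ in \eqref{test} may be replaced by
$\lambda^\epsilon\|g\|_{L^{q_0}}$.
We apply this inequality to sums of translates $h(\cdot-z)$, $z\in E$, with random signs.
Khintchine's inequality and a passage to the limit in Riemann sums give
\[
\lambda^m\bigg\|e^{i\phi_1(D)}f(x)\Big(\int_E\big|\lambda^n\Psi^\vee(\lambda(x-z))\big|^2dz\Big)^{1/2}\bigg\|_{L^r_x}
\lesssim\lambda^\epsilon|Y|^{1/p}\|G\|_{L^{q_0}}.
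\]
For $x\in E$ the inner integral is $\gtrsim\lambda^n$,
because $|E\cap B(x,\delta)|\gtrsim\delta^n$ and $|\Psi^\vee|\gtrsim1$ on the unit ball. Hence
\[
\lambda^m(|Y|/|E|)^{1/2}|E|^{1/r}\lesssim\lambda^\epsilon|Y|^{1/p}|E|^{1/2}l_1^{-b}.
\]
Since $1/r=1+a-b$, this is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nec}]
Let $\Psi$ be nonzero, nonnegative, smooth, radial, and supported in $\{1/2\le|\xi|\le2\}$.
By \cite[Lemma 5.2 (2)]{KMT}, there exist $c_0\ne0$ and $c_1>0$ such that, for large $j$,
\[
\big|\lambda^{-(n+1)/2}\big(e^{i|\xi|}\Psi(\delta\xi)\big)^\vee(x)-c_0\big|\le|c_0|/10
\quad\text{if}\;\;||x|-1|<c_1\delta.
\]
In each of the three examples below, we have $|E||Y|\approx\delta^{n+1}$, and
$||x-y|-1|=O(c\delta)$ for all $x\in E$ and $y\in Y$.
Thus, if $c$ is small, $f=\Psi(\delta D)\ichi_Y$ satisfies
\[
|e^{i|D|}f|\gtrsim\lambda^{(n+1)/2}|Y|\approx(|Y|/|E|)^{1/2}\quad\text{on $E$}.
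\]
The bound $\|f\|_{H^p}\lesssim|Y|^{1/p}$ holds if $p\ge1$, and in Example 1 it holds for all $p>0$
by scaling. For $p<1$ we have $\kappa(a,b)=(n-1)a+b$, so only Example 1 is needed.

{\it Example 1.}\/ Take $l_1=\dots=l_{n-1}=c$, $\Gamma=(1-x_1^2-\dots-x_{n-1}^2)^{1/2}$,
and $Y=B(0,c\delta)$. Then $|E|\approx\delta$ and $|Y|\approx\delta^n$.
Lemma \ref{lem-test} gives $m\le-(n-1)a-b$.

{\it Example 2.}\/ Take $l_1=c$, $l_2=\dots=l_{n-1}=c\delta^{1/2}$, $\Gamma=(1-x_1^2)^{1/2}$, and
\[
Y=\{y\mid|y_1|,|y_n|\le c\delta,\;\;|y_2|,\dots,|y_{n-1}|\le c\delta^{1/2}\}.
\]
Then $|E|\approx\delta^{n/2}$ and $|Y|\approx\delta^{n/2+1}$, and we obtain $m\le-a-nb/2$.

{\it Example 3.}\/ Take $l_1=c\delta^{1/2}$, $l_2=\dots=l_{n-1}=c\delta$, $\Gamma=0$, and
\[
Y=\big\{y\mid|y_1|\le c\delta^{1/2},\;\;\big||(y_2,\dots,y_n)|-1\big|\le c\delta\big\}.
\]
Then $|E|\approx\delta^{n-1/2}$ and $|Y|\approx\delta^{3/2}$, and we obtain $m\le-(n-1)b+(n-2)a$.

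These three inequalities together say that $m\le-\kappa(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-phase}]
Write $z=(z',z'',z_n)\in\R^k\times\R^{n-1-k}\times\R$.
Let $\Psi\ge0$ be smooth and supported in a small neighborhood of $e_n$, with $\Psi(e_n)>0$.
On its support,
\[
z\cdot\xi+\phi_1(\xi)=-\frac{|\xi'-2\xi_nz'|^2}{4\xi_n}+z''\cdot\xi''+(z_n+|z'|^2)\xi_n.
\]
By the stationary phase method in $\xi'$, the function
$\lambda^{k/2-n}\big(e^{i\phi_1(\xi)}\Psi(\delta\xi)\big)^\vee(z)$ equals
\[
C\iint e^{i\lambda(z''\cdot\xi''+(z_n+|z'|^2)\xi_n)}\,\xi_n^{k/2}\,
\Psi(2\xi_nz',\xi'',\xi_n)\,d\xi''d\xi_n+O(\delta)
\]
with $C\neq0$. If $c$ is small and $j$ is large, this is close to a fixed nonzero number whenever
\begin{equation}\label{parabola}
z'=O(c),\qquad z''=O(c\delta),\qquad z_n+|z'|^2=O(c\delta).
\end{equation}
In \eqref{setE} take $l_1=c$, $l_2=\dots=l_{n-1}=c\delta$, and $\Gamma=-x_1^2$.
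Let $Y$ be the set defined by
\[
|y_1|\le c\delta,\quad|y_2|,\dots,|y_k|\le c,\quad|y''|\le c\delta,\quad
|y_n-y_2^2-\dots-y_k^2|\le c\delta.
\]
Then $z=x-y$ satisfies \eqref{parabola} for $x\in E$ and $y\in Y$.
Also $|E|\approx\delta^{n-1}$ and $|Y|\approx\delta^{n-k+1}$.
Hence $f=\Psi(\delta D)\ichi_Y$ satisfies
$|e^{i\phi_1(D)}f|\gtrsim\lambda^{n-k/2}|Y|\approx(|Y|/|E|)^{1/2}$ on $E$.
Lemma \ref{lem-test} gives $m\le-(n-1)b+(k-2)a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop-three}}\label{three}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $n=3$. The shells $\Sigma(z)$ cut $\Sigma(0)$ in thin circles.
We shall use the fact that three circles that are pairwise tangent from the same side
have a common point of tangency. The following lemma is a quantitative form of it.

\begin{lem}\label{lem-tangent}
There are absolute constants $C_1$ and $C_2$ with the following property.
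Let $M\ge1$ and $L\ge C_1M^2\delta^{1/2}$. Let $z_1,z_2,z_3\in\Omega_L$ make pairwise angles
at most $\pi/3$. Suppose that, for each $ik\in\{12,23,31\}$, we have $|z_i-z_k|\ge L/M$ and there is a point
\[
y_{ik}\in\Sigma(0)\cap\Sigma(z_i)\cap\Sigma(z_k)\quad\text{with}\quad
|\det(y_{ik},z_i,z_k)|\le M\delta^{1/2}L^2.
\]
Then $y_{23}\in\Sigma_{C_2M^4\delta}(z_1)$.
\end{lem}

\begin{proof}
Write $z_i=2\sin\vartheta_i\cdot\zeta_i$ with $|\zeta_i|=1$ and $0<\vartheta_i<\pi/2$, and define
\[
G_i(\omega)=\tan\vartheta_i-\frac{\zeta_i\cdot\omega}{\cos\vartheta_i},\qquad\omega\in S^2.
\]
For $y\in\Sigma(0)$ we have
\begin{equation}\label{G}
|y-z_i|^2-1=2|z_i|\cos\vartheta_i\cdot G_i(y/|y|)+O(\delta).
\end{equation}
The gradient on $S^2$ satisfies $|\nabla G_i|^2=1+2G_i\tan\vartheta_i-G_i^2$.

At $\omega_{ik}=y_{ik}/|y_{ik}|$, both $G_i$ and $G_k$ are $O(\delta/L)$ by \eqref{G}.
Hence their gradients have length $1+O(\delta)$.
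The cross product of the gradients is $O(M\delta^{1/2})$ by the assumption on the determinant.
Their inner product is positive, since $\zeta_i\cdot\zeta_k\ge1/2$ and
$|\zeta_i\cdot\omega_{ik}|,|\zeta_k\cdot\omega_{ik}|\le1/3$.
Therefore $\nabla(G_i-G_k)(\omega_{ik})=O(M\delta^{1/2})$.

Write $(G_i-G_k)(\omega)=c+v\cdot\omega$ and put $A_{ik}=-v\cdot\omega_{ik}/2$.
What we have just shown means that
\[
c=2A_{ik}+O(\delta/L),\qquad v=-2A_{ik}\omega_{ik}+O(M\delta^{1/2}).
\]
Consequently
\begin{equation}\label{expansion}
(G_i-G_k)(\omega)=A_{ik}|\omega-\omega_{ik}|^2+O\big(\delta/L+M\delta^{1/2}|\omega-\omega_{ik}|\big)
\quad\text{on $S^2$}.
\end{equation}
From the definition of $G_i$, we have $|c|\lesssim L$ and $|c|+|v|\gtrsim|z_i-z_k|\ge L/M$.
Hence $L/M\lesssim|A_{ik}|\lesssim L$ if $C_1$ is large.

The three functions \eqref{expansion} add up to zero, and two of the numbers
$A_{12},A_{23},A_{31}$ have the same sign.
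Evaluate the sum at the point $\omega_{ik}$ belonging to the remaining number.
If $d$ is the larger of the distances from this point to the other two, we obtain
$(L/M)d^2\lesssim\delta/L+M\delta^{1/2}d$.
Thus the three points $\omega_{ik}$ are within $O(M^2\delta^{1/2}/L)$ of each other.
By \eqref{expansion},
\[
|G_1(\omega_{23})|\le|G_2(\omega_{23})|+|(G_1-G_2)(\omega_{23})|\lesssim M^4\delta/L,
\]
and \eqref{G} gives the conclusion.
\end{proof}

Enlarging $C_1$ and $C_2$, we may assume $C_2\ge1$ and $C_1^2\ge10C_2$.

\begin{proof}[Proof of Proposition \ref{prop-three}]
After splitting $\mu$ into boundedly many parts,
we may assume that any two points of its support make an angle at most $\pi/3$. Write
\[
\nu_{\delta'}(y)=\mu(\Sigma_{\delta'}(y)),\quad\nu=\nu_\delta,\quad
D=\delta^{5/2}L^{-2},\quad\Delta(z,z')=|z-z'|/L.
\]
The growth condition on $\mu$ gives $\|\mu\|\lesssim1$ and
\begin{equation}\label{energy}
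\int_{\Delta(z,z')\le\rho}\Delta(z,z')^{-\alpha}\,d\mu(z')\lesssim\rho^{1-\alpha},\qquad0<\alpha<1.
\end{equation}
Hence Lemma \ref{lem-three-shells} (2) yields, for $\delta\le\delta'\le L/10$,
\begin{equation}\label{L1L2}
\int_{\Sigma(0)}\nu\lesssim\delta^2L^{-1}\|\mu\|,\qquad
\int_{\Sigma(0)}\nu_{\delta'}^2\lesssim(\delta'/\delta)^{5/2}D\|\mu\|.
\end{equation}
We shall prove
\begin{equation}\label{gain}
\int_{\Sigma(0)\cap\{\nu\le\beta\}}\nu^2\lesssim\beta^{1/240}D\|\mu\|,\qquad0<\beta\le1.
\end{equation}
The proposition follows by summing \eqref{gain} over the dyadic level sets of $\nu$,
and by using \eqref{L1L2} where $\nu>1$.

Put $M=\beta^{-1/20}$. If $L<C_1M^2\delta^{1/2}$, the first inequality in \eqref{L1L2} bounds
the left hand side of \eqref{gain} by a constant times $\beta M^2D\|\mu\|$, which suffices.
So let $L\ge C_1M^2\delta^{1/2}$, and set
\[
\delta'=C_2M^4\delta\le L/10,\qquad Y=\{y\in\Sigma(0)\mid\nu_{\delta'}(y)\le\beta^{1/2}\}.
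\]
By \eqref{L1L2}, $|\Sigma(0)\setminus Y|\lesssim\beta^{-1}M^{10}D\|\mu\|$.
This set thus contributes $O(\beta^{1/2}D\|\mu\|)$ to \eqref{gain}.

To treat $Y$, consider the bounded kernel
\[
J(z,z')=D^{-1}|Y\cap\Sigma(z)\cap\Sigma(z')|\lesssim\Delta(z,z')^{-1/2}.
\]
It defines a positive semidefinite Hilbert--Schmidt operator $J$ on $L^2(\mu)$. Therefore
\[
D^{-1}\int_Y\nu^2=\langle J1,1\rangle\le(\tr J^3)^{1/3}\|\mu\|,
\]
and it suffices to show that
\begin{equation}\label{trace}
\tr J^3=\iiint J(z_1,z_2)J(z_2,z_3)J(z_3,z_1)\,d\mu(z_1)d\mu(z_2)d\mu(z_3)\lesssim M^{-1/4}.
\end{equation}

Call a pair $(z,z')$ {\it tangent}\/ if $\Delta(z,z')\ge1/M$ and the set
\[
\{y\in Y\cap\Sigma(z)\cap\Sigma(z')\mid|\det(y,z,z')|\le M\delta^{1/2}L^2\}
\]
has positive measure. The map $y\mapsto(|y|^2,|y-z|^2,|y-z'|^2)$ has Jacobian $8\det(y,z,z')$
and is at most two-to-one where this is nonzero.
Hence a pair with $\Delta(z,z')\ge1/M$ that is not tangent satisfies
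\[
J(z,z')\lesssim D^{-1}\frac{\delta^3}{M\delta^{1/2}L^2}=\frac1M.
\]
Next, one of $\Delta(z_2,z_3)$ and $\Delta(z_3,z_1)$ is at least $\Delta(z_1,z_2)/2$. Thus \eqref{energy} gives
\[
\int J(z_2,z_3)J(z_3,z_1)\,d\mu(z_3)\lesssim\Delta(z_1,z_2)^{-1/4}.
\]
By symmetry, the triples that contain a nontangent pair contribute to \eqref{trace} at most a constant times
\[
\iint_{\Delta<1/M}\Delta^{-3/4}\,d\mu\,d\mu+\frac1M\iint\Delta^{-1/4}\,d\mu\,d\mu\lesssim M^{-1/4}.
\]

Finally, consider the triples all of whose pairs are tangent. For them the integrand is $O(M^{3/2})$.
Fix a tangent pair $(z_2,z_3)$ and a point $y_{23}\in Y$ from the set that defines its tangency.
By Lemma \ref{lem-tangent}, every $z_1$ tangent to both $z_2$ and $z_3$ lies in $\Sigma_{\delta'}(y_{23})$.
This set has $\mu$-measure at most $\beta^{1/2}$, because $y_{23}\in Y$.
These triples therefore contribute $O(M^{3/2}\beta^{1/2})=O(M^{-1/4})$.
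This proves \eqref{trace}, and with it Proposition \ref{prop-three}.
\end{proof}

\end{document}
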